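\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\ddb}{i\partial\bar{\partial}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[A monotonicity proof of the alpha invariant criterion]{A monotonicity proof of the alpha invariant criterion for coercivity of the Mabuchi functional}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Dervan's alpha invariant criterion for coercivity of the Mabuchi functional in a general K\"ahler class. Starting from Mabuchi's definition, a single differentiation shows that the functional grows along line segments at least as fast as a relative entropy, and the alpha invariant bounds this entropy from below. The proof uses neither the Chen-Tian formula nor estimates for mixed Monge-Amp\`ere integrals. Keeping the one term that it discards gives a slightly stronger criterion.
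\end{abstract}

\maketitle

\section{Introduction}

The constant scalar curvature K\"ahler (cscK) metrics in a K\"ahler class are the critical points of a functional introduced by Mabuchi \cite{TM}. Tian conjectured that their existence is governed by the coercivity of this functional \cite{GT2}, and Chen-Cheng have shown that coercivity does produce a cscK metric \cite{CC}. It is therefore useful to have conditions for coercivity that can be checked in examples.

The classical condition involves Tian's alpha invariant. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and write
$$\scH(\omega)=\{\phi\in C^{\infty}(X,\R):\ \omega_{\phi}=\omega+\ddb\phi>0\}.$$
Fix a compact subgroup $G\subset\Aut(X,[\omega])$, possibly trivial. After averaging, we may take $\omega$ to be $G$-invariant.

\begin{definition}\label{alphadef}
The \emph{alpha invariant} $\alpha_G(X,[\omega])$ is the supremum of those $\gamma\in\R$ for which
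$$\int_X e^{-\gamma(\phi-\sup_X\phi)}\omega^n$$
is bounded as $\phi$ ranges over the $G$-invariant elements of $\scH(\omega)$.
\end{definition}

\begin{theorem}[Tian \cite{GT1}]
A Fano manifold with $\alpha_G(X,c_1(X))>\frac{n}{n+1}$ carries a K\"ahler-Einstein metric.
\end{theorem}

Tian also showed that this hypothesis makes the Mabuchi functional coercive \cite[Theorem 7.13]{GT2}, and Dervan extended that statement to other K\"ahler classes. Denote the \emph{slope} of $[\omega]$, and the multiple of it that we need, by
$$\mu=\frac{\int_X c_1(X).[\omega]^{n-1}}{\int_X[\omega]^n},\qquad \lambda=\frac{n}{n+1}\mu.$$
The purpose of this note is to give a simpler proof of Dervan's result.

\begin{theorem}[{Dervan \cite[Theorem 1.3]{RD}}]\label{main}
Assume that
\begin{itemize}
\item[(i)] $\alpha_G(X,[\omega])>\lambda$,
\item[(ii)] the class $c_1(X)-\lambda[\omega]$ is nef.
\end{itemize}
Then the restriction of the Mabuchi functional to the $G$-invariant elements of $\scH(\omega)$ is coercive.
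\end{theorem}

The only earlier proof we know is the one in \cite{RD}; see also \cite[Section 3.3]{YR}. It begins with the Chen-Tian formula \cite{XC,GT2}, which writes the Mabuchi functional as an entropy plus an energy, the latter being a sum of $2n+1$ mixed Monge-Amp\`ere integrals. The entropy is treated by Tian's method, and the energy takes three further steps. One compares each integral $\int_X\phi\,\omega^j\wedge\omega_{\phi}^{n-j}$ with $\int_X\phi\,\omega_{\phi}^n$, splits off a positive part of the Ricci form, and bounds the contribution of the $\partial\bar\partial$-exact remainder. The related criteria of Li-Shi-Yao \cite{LSY}, and those using the delta invariant (see \cite[Section 2.2]{ZSD}), also estimate entropy and energy separately.

We do not form the energy at all. For a suitable volume form $\Omega$ and constant $\beta$, we compare the Mabuchi functional with the entropy of $\omega_\phi^n$ relative to the \emph{moving} volume form $e^{-\beta\phi}\Omega$. Along the segment from $0$ to a potential $\phi\leq 0$, the derivative of this entropy is at most the derivative of the Mabuchi functional (Lemma \ref{monotonicity}). Thus no explicit formula for the Mabuchi functional has to be derived or quoted. The comparison of mixed integrals is replaced by the inequality $\int\phi\Delta\phi\leq0$, and there is no remainder to estimate. Besides integration by parts, the only tool is the $\partial\bar\partial$-lemma. Nothing is assumed about the sign of $\mu$.

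Several ingredients are borrowed. The first variation of the entropy is a standard computation, which also underlies the Chen-Tian formula (see \cite[Proposition 3.2]{BB}). Adapting the reference volume form to the Ricci curvature is customary for K\"ahler-Einstein metrics \cite{RB,GT2}. Our last step is Tian's entropy estimate \cite[Theorem 7.13]{GT2}, with a pointwise inequality in place of Jensen's. From \cite{RD} we take the ideas of spending the slack in (i) to make the class in (ii) K\"ahler, and of playing that positivity against the sign of $\phi$. Our contribution is the monotonicity argument, which replaces both the Chen-Tian formula and the analysis of the energy.

The same computation allows a larger alpha invariant to compensate for a failure of (ii).

\begin{theorem}\label{extension}
The conclusion of Theorem \ref{main} holds if, for some $\sigma\geq0$,
\begin{itemize}
\item[(i)] $\alpha_G(X,[\omega])>\lambda+(n-1)\sigma$,
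\item[(ii)] the class $c_1(X)-(\lambda-\sigma)[\omega]$ is nef.
\end{itemize}
\end{theorem}

With $n\sigma$ in place of $(n-1)\sigma$, this is a restatement of \cite[Theorem 2.10]{RD}. On Fano manifolds Theorem \ref{extension} contains the criterion of Li-Shi-Yao, whose original proof relies on convergence of the J-flow (see Remark \ref{lsy}).

\

\noindent {\bf Notation and conventions:} The Ricci form of a smooth positive volume form $\Omega$ is $\Ric\Omega=-\ddb\log\Omega$, where $\Omega$ is identified with its density in holomorphic coordinates. We absorb $2\pi$ into $c_1(X)$, so that $\Ric\Omega\in c_1(X)$. For a real $(1,1)$-form $\eta$ we put $\tr_\omega\eta=n\,\eta\wedge\omega^{n-1}/\omega^n$. The scalar curvature is $S(\omega)=\tr_\omega\Ric(\omega^n)$, and its average is $n\mu$. A class $\xi$ is nef if $\xi+\epsilon[\omega]$ is K\"ahler for every $\epsilon>0$.

\section{Coercivity of the Mabuchi functional}

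Given $\phi\in\scH(\omega)$ and $t\in[0,1]$, let $\omega_t=\omega+t\,\ddb\phi$. This is a K\"ahler form, with Laplacian $\Delta_t=\tr_{\omega_t}\ddb$, and directly from the definitions
\begin{equation}\label{basic}
\frac{d}{dt}\omega_t^n=(\Delta_t\phi)\,\omega_t^n,\qquad \tr_{\omega_t}\omega=n-t\Delta_t\phi.
\end{equation}

\begin{definition}
The \emph{Mabuchi functional} \cite{TM} and \emph{Aubin's $I$-functional} are
$$\scM(\phi)=\int_0^1\!\int_X\phi\,\big(n\mu-S(\omega_t)\big)\,\omega_t^n\,dt,\qquad I(\phi)=\int_X\phi\,(\omega^n-\omega_\phi^n).$$
\end{definition}

Mabuchi's definition allows any path from $0$ to $\phi$, and we have chosen the line segment. Each $\omega_t$ has the same volume and has average scalar curvature $n\mu$, so neither functional changes when a constant is added to $\phi$.

\begin{definition}
The Mabuchi functional is \emph{coercive} on a subset of $\scH(\omega)$ if there are constants $a>0$ and $b\in\R$ such that $\scM\geq aI+b$ on that subset.
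\end{definition}

The proof rests on the following comparison.

\begin{lemma}\label{monotonicity}
Let $\kappa\leq\beta$ be real numbers with $\beta+n\kappa=n\mu$, and let $\Omega$ be a volume form with $\Ric\Omega\geq\kappa\omega$. Set
$$\scF(\phi)=\int_X\Big(\log\frac{\omega_\phi^n}{\Omega}+\beta\phi\Big)\,\omega_\phi^n.$$
Then $\scM(\phi)\geq\scF(\phi)-\scF(0)$ for every $\phi\in\scH(\omega)$ with $\phi\leq0$.
\end{lemma}

\begin{proof}
Put $f_t=\log(\omega_t^n/\Omega)+\beta t\phi$, so that $\scF(t\phi)=\int_Xf_t\,\omega_t^n$. The hypotheses and \eqref{basic} give the pointwise bound
\begin{align*}
\beta+\Delta_tf_t&=\beta+\tr_{\omega_t}\Ric\Omega-S(\omega_t)+\beta t\Delta_t\phi\\
&\geq n\mu-S(\omega_t)+(\beta-\kappa)\,t\Delta_t\phi.
\end{align*}
Integrating by parts and using $\phi\leq0$, we obtain
\begin{equation}\label{derivative}
\begin{split}
\frac{d}{dt}\scF(t\phi)&=\int_X(\Delta_t\phi+\beta\phi+f_t\Delta_t\phi)\,\omega_t^n=\int_X\phi\,(\beta+\Delta_tf_t)\,\omega_t^n\\
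&\leq\int_X\phi\,\big(n\mu-S(\omega_t)\big)\,\omega_t^n-(\beta-\kappa)\,t\int_X|\partial\phi|_{\omega_t}^2\,\omega_t^n.
\end{split}
\end{equation}
Since $\beta\geq\kappa$, we may drop the last term. Now integrate over $t\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (i) we can choose $\lambda<\beta<\gamma<\alpha_G(X,[\omega])$. Then $\kappa=\mu-\beta/n$ is smaller than $\mu-\lambda/n=\lambda$, so $c_1(X)-\kappa[\omega]$ is K\"ahler by (ii). By the $\partial\bar\partial$-lemma, there is a smooth function $h$ with $\Ric(\omega^n)+\ddb h>\kappa\omega$. Thus Lemma \ref{monotonicity} applies with $\Omega=e^{-h}\omega^n$.

Let $\phi\in\scH(\omega)$ be $G$-invariant, normalised so that $\sup_X\phi=0$. Apply the inequality $x\geq-e^{-x}$ to $x=\log(\omega_\phi^n/\Omega)+\gamma\phi$ and integrate against $\omega_\phi^n$. This gives
\begin{equation}\label{entropy}
\scF(\phi)+(\gamma-\beta)\int_X\phi\,\omega_\phi^n\geq-\int_Xe^{-\gamma\phi-h}\omega^n\geq-C,
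\end{equation}
where $C$ is independent of $\phi$ because $\gamma<\alpha_G(X,[\omega])$ and $h$ is bounded. As $\phi\leq0$, we have $-\int_X\phi\,\omega_\phi^n\geq I(\phi)$, and hence
\[\scM(\phi)\geq\scF(\phi)-\scF(0)\geq(\gamma-\beta)I(\phi)-C-\scF(0).\qedhere\]
\end{proof}

This completes the proof of Dervan's criterion. To obtain its extension, we keep the gradient term in \eqref{derivative}.

\begin{proof}[Proof of Theorem \ref{extension}]
After increasing $\sigma$ slightly, (i) still holds and the class in (ii) is K\"ahler. Put $\kappa=\lambda-\sigma$ and $\beta=\lambda+n\sigma$, so that $\beta+n\kappa=n\mu$, and choose $\Omega$ as above. Let $\phi$ be $G$-invariant with $\sup_X\phi=0$. Integrating \eqref{derivative} gives
$$\scM(\phi)\geq\scF(\phi)-\scF(0)+(n+1)\sigma\int_0^1t\int_X|\partial\phi|^2_{\omega_t}\,\omega_t^n\,dt.$$
The last term is at least $\sigma I(\phi)$. This is the classical comparison between Aubin's functionals \cite{GT1}, whose proof we recall. The numbers
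$$e_k=\int_Xi\partial\phi\wedge\bar\partial\phi\wedge\omega_\phi^k\wedge\omega^{n-1-k},\qquad 0\leq k\leq n-1,$$
are non-negative, and their sum is $I(\phi)$ by integration by parts. Substituting $\omega_t=(1-t)\omega+t\omega_\phi$ in $|\partial\phi|^2_{\omega_t}\omega_t^n=n\,i\partial\phi\wedge\bar\partial\phi\wedge\omega_t^{n-1}$, we find that the double integral equals
$$\sum_{k=0}^{n-1}n\binom{n-1}{k}e_k\int_0^1t^{k+1}(1-t)^{n-1-k}dt=\sum_{k=0}^{n-1}\frac{k+1}{n+1}\,e_k\geq\frac{I(\phi)}{n+1}.$$

By (i) we can choose $\gamma$ with $\beta-\sigma<\gamma<\alpha_G(X,[\omega])$. Inequality \eqref{entropy} still holds, since its proof did not use the sign of $\gamma-\beta$. Moreover $-\int_X\phi\,\omega_\phi^n$ differs from $I(\phi)$ by $\int_X\phi\,\omega^n$. This is uniformly bounded by Green's formula, because $\sup_X\phi=0$ and $\Delta_0\phi>-n$. Therefore
$$\scM(\phi)\geq(\gamma-\beta+\sigma)I(\phi)-C',$$
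with $C'$ independent of $\phi$ and $\gamma-\beta+\sigma>0$.
\end{proof}

\begin{remark}\label{lsy}
Li-Shi-Yao \cite[Theorem 1.1]{LSY} prove coercivity when, for some $\epsilon\geq0$, one has $\alpha_G(X,[\omega])>\frac{n}{n+1}\epsilon$ and both
$$\epsilon[\omega]-c_1(X)\qquad\text{and}\qquad(\epsilon-n\mu)[\omega]+(n-1)c_1(X)$$
are K\"ahler. If $c_1(X)$ is nef, these conditions imply those of Theorem \ref{extension}. Indeed, let $s\geq0$ be the largest number for which $c_1(X)-s[\omega]$ is nef. Positivity of the first class gives $\epsilon>\mu$, so if $s\geq\lambda$ we can take $\sigma=0$. If $s<\lambda$, take $\sigma=\lambda-s$. Positivity of the second class gives $\epsilon>n\mu-(n-1)s$, and so
$$\alpha_G(X,[\omega])>n\lambda-\tfrac{n}{n+1}(n-1)s\geq n\lambda-(n-1)s=\lambda+(n-1)\sigma.$$
\end{remark}

\end{document}
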